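\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\I}{\mathbb{I}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\QI}{\mathsf{Q}(\I)}
\newcommand{\LI}{\LL(\I^{d})}
\newcommand{\D}{\mathsf{D}}
\newcommand{\ot}{\otimes}
\newcommand{\op}{\oplus}

\begin{document}

\title[Mix quantales, root systems, and identities]{Mix $\star$-autonomous quantales, root systems,\\ and the identities of the continuous weak order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gouveia and Santocanale proved that the clopen tuples over a mix $\star$-autonomous quantale form a lattice. Their tuples are indexed by the positive roots of type $A$. Their main example is the continuous weak order $\LI$ on the monotone paths of the $d$-dimensional cube.

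We prove the converse of this theorem and, for commutative quantales, extend both directions to all finite crystallographic root systems. We also determine exactly when the resulting lattices are semidistributive.

We then show that $\LI$ is semidistributive and embeds into a power of a finite lattice. Its identities are those of the lattice of clopen tuples over a quantale with $13$ elements, so they are decidable. They coincide with the identities of the $d$-dimensional multinomial lattices if and only if $d\leq 3$.
\end{abstract}

\maketitle

\section{Introduction}

A permutation is determined by its inversions, and inclusion of inversion sets makes the permutations of a finite chain into a lattice, the weak order. This fact has been generalized in two directions. One replaces the pairs $i<j$ by the positive roots of a root system \cite{Bj}. The other keeps the pairs but allows the statement that a pair is inverted to have more than two truth values.

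The second direction is due to Gouveia and Santocanale \cite{GS1}. Let $Q$ be a $\star$-autonomous quantale, with dual products $\ot$ and $\op$. They call a tuple $(f_{ij})_{1\leq i<j\leq d}$ clopen if $f_{ij}\ot f_{jk}\leq f_{ik}\leq f_{ij}\op f_{jk}$ whenever $i<j<k$. Their main theorem says that the clopen tuples form a lattice $\LL_d(Q)$ if $Q$ satisfies the mix rule $a\ot b\leq a\op b$. For the quantale $\QI$ of join-continuous self-maps of $\I=[0,1]$, they identify clopen tuples with monotone paths across $\I^d$. The resulting lattice $\LI$, the \emph{continuous weak order}, contains every multinomial lattice \cite{BB} of dimension $d$.

We strengthen this theorem in scope and in conclusion. Let $\Phi$ be a finite crystallographic root system. Call $f\in Q^{\Phi^+}$ \emph{clopen} if
\[
f_\alpha\ot f_\beta\leq f_{\alpha+\beta}\leq f_\alpha\op f_\beta
\qquad\text{whenever }\alpha,\beta,\alpha+\beta\in\Phi^+ .
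\]
In type $A$ the factors are ordered as above and $Q$ is arbitrary. In the other types $Q$ is assumed commutative; Remark~\ref{rem:D4} explains why. Our first result joins the two directions.

\begin{thmA}
Suppose that $\Phi$ has an irreducible component of rank at least $2$. The clopen tuples of $Q^{\Phi^+}$, ordered pointwise, form a lattice if and only if $Q$ satisfies the mix rule. This lattice is semidistributive if and only if $Q$ is semidistributive and
\begin{equation}\tag{S}\label{eq:S}
(a\op b)\wedge\bigl((a'\ot b')\vee m\bigr)\leq (a\ot b')\vee(a'\ot b)\vee m
\end{equation}
holds in $Q$ whenever $a\leq a'$, $b\leq b'$ and $m\leq a\op b$.
\end{thmA}

Our second result determines the identities of the continuous weak order. Let $\D\subseteq\QI$ be the quantale of the $13$ Delannoy paths across a $2\times 2$ grid.

\begin{thmB}
Let $d\geq 2$.
\begin{enumerate}
\item $\LI$ is semidistributive and embeds into a direct power of a finite subdirectly irreducible lattice.
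\item A lattice identity holds in $\LI$ if and only if it holds in the finite lattice $\LL_d(\D)$.
\item $\LI$ satisfies all the identities common to the multinomial lattices of dimension $d$ if and only if $d\leq 3$.
\end{enumerate}
\end{thmB}

Two lines of earlier work are closest to these results.

\emph{Lattices of clopen tuples and of sets of roots.} The journal version \cite{GS2} of \cite{GS1} proves the lattice property for mix lattice-ordered bisemigroups, and \cite{Sa21} studies the case of Sugihara chains. Both stay in type $A$. In other types, Theorem~A was known for particular quantales. The two-element quantale gives the weak order of a Weyl group \cite{Bj,LC}. The three-element Sugihara chain gives the facial weak order, a lattice by \cite{DHP} and semidistributive by \cite{DHMP}. The integers give Shi's coordinates of alcoves \cite{Shi}, on which a semidistributive lattice was found in \cite{CL}. We keep the strategy of \cite{GS1}, which is to show that the interior of a closed tuple is closed. Closure arguments on roots also underlie the lattice theorems of Gay and Pilaud \cite{GP} and of Barkley and Speyer \cite{BS}, which concern sets of roots and are not implied by ours.

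\emph{Identities of weak orders.} Santocanale \cite{Sa07} described the congruences of multinomial lattices and separated their equational theories by dimension. Santocanale and Wehrung \cite{SW} proved that the equational theory of the finite permutohedra is decidable, using Reading's Cambrian quotients \cite{Re}. The quotient we construct is a continuous analogue of the quotients in these works, and was suggested by them. For $\LI$, a remark in \cite{GS1} reduces decidability to the same question for $\QI$. We know of no earlier determination of the equational theory of $\LI$ for $d\geq3$.

\medskip

Section~\ref{sec:facts} collects preliminaries. Theorem~A is proved in Sections~\ref{sec:lattices} and~\ref{sec:sd}. Section~\ref{sec:local} classifies the elements of $\QI$ by their behaviour near one point, and Section~\ref{sec:quotient} derives from this a finite quotient of $\LI$. Sections~\ref{sec:delannoy} and~\ref{sec:discrete} compare this quotient with Delannoy paths and with staircase paths, which completes the proof of Theorem~B.

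\section{Elementary facts on quantales and roots}\label{sec:facts}

A \emph{$\star$-autonomous quantale} is a complete lattice $Q$ with a monoid structure $(\ot,1)$ that distributes over all joins, and an antitone involution $\star$, such that
\[
a\ot b\leq e\iff a\leq e\op b^\star\iff b\leq a^\star\op e .
\]
Here $a\op b:=(b^\star\ot a^\star)^\star$, an operation with unit $0:=1^\star$. The element $\bot$ is absorbing for $\ot$, and $\top$ is absorbing for $\op$. The laws
\begin{equation}\label{eq:hemi}
(a\op b)\ot e\leq a\op(b\ot e),\qquad a\ot(b\op e)\leq(a\ot b)\op e
\end{equation}
always hold \cite[\S3]{GS2}. We call $Q$ \emph{mix} if $a\ot b\leq a\op b$ for all $a,b$.

For a monotone $a:\I\to\I$ put $a^\wedge(x):=\bigwedge_{y>x}a(y)$ and $a^\vee(x):=\bigvee_{y<x}a(y)$. The set $\QI$ consists of those $a$ with $a=a^\vee$. By \cite[\S4]{GS1} it is a mix $\star$-autonomous quantale with $a\ot b=b\circ a$ and $a\op b=(b^\wedge\circ a^\wedge)^\vee$, and both units are the identity $\mathrm{id}$. Since $a(x)\leq a^\wedge(x)\leq a(y)$ for $x<y$, we have
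\begin{equation}\label{eq:oplus}
(a\op b)(x)=\bigvee_{x'<x}b^\wedge(a(x'))\leq b^\wedge(a(x)).
\end{equation}
By \cite[\S\S5--7]{GS1}, the elements $f$ of $\LI=\LL_d(\QI)$ correspond bijectively to the images of the continuous monotone maps $p:\I\to\I^d$ from $\vec0$ to $\vec1$, via
\begin{equation}\label{eq:path}
f_{ik}(x)=\min\{\,p_k(t)\mid p_i(t)=x\,\}.
\end{equation}
For $d=2$, the involution $\star$ reflects a path in the diagonal.

Root systems are finite, reduced and crystallographic. We use one standard fact \cite[VI, \S1.3]{Bou}: if $\alpha,\beta\in\Phi$ and $\langle\alpha,\beta\rangle>0$, then $\alpha-\beta\in\Phi\cup\{0\}$. The next lemma records two elementary consequences.

\begin{lemma}\label{lem:roots}
\textup{(a)} If $\alpha,\beta,\alpha',\beta'\in\Phi$ and $\alpha+\beta=\alpha'+\beta'\neq0$, then $\alpha-\alpha'$ or $\alpha-\beta'$ belongs to $\Phi\cup\{0\}$.

\textup{(b)} If a root $\gamma$ is the sum of positive roots $\gamma_1,\dots,\gamma_r$ with $r\geq2$, then these can be renumbered so that $\gamma-\gamma_1$ and $\gamma_1+\gamma_2$ are roots.
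\end{lemma}

\begin{proof}
(a) Since $\langle\alpha+\beta,\alpha'+\beta'\rangle>0$, one of the four terms in its expansion is positive. Now use $\alpha-\alpha'=\beta'-\beta$ and $\alpha-\beta'=\alpha'-\beta$.

(b) Since $\langle\gamma,\gamma\rangle>0$, some $\langle\gamma,\gamma_s\rangle$ is positive, so we may assume that $\gamma-\gamma_1$ is a root. Under this assumption we show, by induction on $r$, that $\gamma_1+\gamma_t$ is a root for some $t>1$. This is clear for $r=2$. If $r>2$, the first step applied to $\gamma-\gamma_1$ lets us assume that $\beta:=\gamma_2+\dots+\gamma_{r-1}$ is a root. Apply (a) to $\gamma+(-\gamma_1)=\beta+\gamma_r$. Either $\gamma-\beta=\gamma_1+\gamma_r$ is a root, or $\gamma-\gamma_r=\gamma_1+\beta$ is a root and the induction hypothesis applies.
\end{proof}

Lattice homomorphisms and lattice identities refer to binary meets and joins only.

\section{Lattices from root systems and mix quantales}\label{sec:lattices}

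Let $Q$ be a $\star$-autonomous quantale. We treat two settings at once.
\begin{itemize}
\item[(A)] $Q$ is arbitrary and $\Phi=A_{d-1}$, with positive roots written as pairs $(i,k)$, $1\leq i<k\leq d$. The \emph{splittings} of $(i,k)$ are the ordered pairs $((i,j),(j,k))$ with $i<j<k$.
\item[(C)] $Q$ is commutative and $\Phi$ is arbitrary. The \emph{splittings} of $\gamma\in\Phi^+$ are all the ordered pairs of positive roots with sum $\gamma$.
\end{itemize}

\begin{definition}
A tuple $f\in Q^{\Phi^+}$ is \emph{closed} if $f_\alpha\ot f_\beta\leq f_{\alpha+\beta}$ for every splitting $(\alpha,\beta)$. It is \emph{open} if $f_{\alpha+\beta}\leq f_\alpha\op f_\beta$ for every splitting. We write $\LL_\Phi(Q)$ for the poset of tuples that are both, and $\LL_d(Q)$ in setting (A).
\end{definition}

\begin{lemma}\label{lem:refine}
Let $(\alpha,\beta)$ and $(\alpha',\beta')$ be splittings of the same root. Possibly after exchanging $\alpha'$ and $\beta'$ in setting \textup{(C)}, one of the following holds:
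\begin{enumerate}
\item $(\alpha,\beta)=(\alpha',\beta')$;
\item for some $\delta\in\Phi^+$, $(\alpha',\delta)$ splits $\alpha$ and $(\delta,\beta)$ splits $\beta'$;
\item for some $\delta\in\Phi^+$, $(\alpha,\delta)$ splits $\alpha'$ and $(\delta,\beta')$ splits $\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
In setting (A), compare the two middle indices. In setting (C), Lemma~\ref{lem:roots}(a) lets us assume that $\alpha-\alpha'=\beta'-\beta$ is zero, a positive root $\delta$, or a negative root $-\delta$.
\end{proof}

For $f\in Q^{\Phi^+}$ define, by recursion on the height of $\gamma$,
\[
f^\circ_\gamma:=f_\gamma\wedge\bigwedge_{(\alpha,\beta)}(f^\circ_\alpha\op f^\circ_\beta),
\qquad
\bar f_\gamma:=f_\gamma\vee\bigvee_{(\alpha,\beta)}(\bar f_\alpha\ot\bar f_\beta),
\]
where $(\alpha,\beta)$ ranges over the splittings of $\gamma$. By induction on height, $f^\circ$ is the greatest open tuple below $f$, and $\bar f$ is the least closed tuple above $f$.

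\begin{proposition}\label{prop:interior}
Let $Q$ be mix. If $f$ is closed, then $f^\circ$ is closed. If $f$ is open, then $\bar f$ is open.
\end{proposition}

\begin{proof}
Let $f$ be closed and put $g:=f^\circ$. We show by induction on the height of $\gamma$ that $g_\alpha\ot g_\beta\leq g_\gamma$ for each splitting $(\alpha,\beta)$ of $\gamma$. We have $g_\alpha\ot g_\beta\leq f_\alpha\ot f_\beta\leq f_\gamma$. So it remains to prove
\[
g_\alpha\ot g_\beta\leq g_{\alpha'}\op g_{\beta'}
\]
for each splitting $(\alpha',\beta')$ of $\gamma$. In case (1) of Lemma~\ref{lem:refine} this is the mix rule. In case (2), openness of $g$, then \eqref{eq:hemi}, then the induction hypothesis at $\beta'$ give
\[
g_\alpha\ot g_\beta\leq(g_{\alpha'}\op g_\delta)\ot g_\beta\leq g_{\alpha'}\op(g_\delta\ot g_\beta)\leq g_{\alpha'}\op g_{\beta'}.
\]
In case (3), similarly,
\[
g_\alpha\ot g_\beta\leq g_\alpha\ot(g_\delta\op g_{\beta'})\leq(g_\alpha\ot g_\delta)\op g_{\beta'}\leq g_{\alpha'}\op g_{\beta'}.
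\]
The second statement is dual: reversing the order and exchanging $\ot$ with $\op$ preserves the mix rule and interchanges the two laws \eqref{eq:hemi}.
\end{proof}

For a simple root $\alpha$ and $a\in Q$, let $[a]_\alpha$ be the tuple with value $a$ at $\alpha$ and $\bot$ elsewhere. Let $[a]^\alpha$ have value $a$ at $\alpha$ and $\top$ elsewhere. These tuples are clopen whether or not $Q$ is mix, because $\alpha$ has no splitting and the two members of a splitting are distinct.

\begin{theorem}\label{thm:lattice}
If $Q$ is mix, then $\LL_\Phi(Q)$ is a complete lattice. Conversely, if $\Phi$ has an irreducible component of rank at least $2$ and $\LL_\Phi(Q)$ is a lattice, then $Q$ is mix.
\end{theorem}

\begin{proof}
Let $Q$ be mix. The pointwise meet $f$ of a family of clopen tuples is closed. By Proposition~\ref{prop:interior}, $f^\circ$ is clopen, so it is the greatest clopen lower bound of the family. Joins are dual.

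For the converse, choose simple roots $\alpha,\beta$ such that $(\alpha,\beta)$ is a splitting, and let $a,b\in Q$. Both $[a]^\alpha$ and $[b]^\beta$ lie above both $[a]_\alpha$ and $[b]_\beta$. Hence the join $h$ of the last two tuples has $h_\alpha=a$ and $h_\beta=b$. Since $h$ is clopen, $a\ot b\leq h_{\alpha+\beta}\leq a\op b$.
\end{proof}

We write $\sqcup$ and $\sqcap$ for the lattice operations of $\LL_\Phi(Q)$. For $h=f\sqcup g$ and $m=f\sqcap g$, the proof gives
\begin{equation}\label{eq:ops}
h_\gamma=f_\gamma\vee g_\gamma\vee\bigvee_{(\alpha,\beta)}(h_\alpha\ot h_\beta),
\qquad
m_\gamma=f_\gamma\wedge g_\gamma\wedge\bigwedge_{(\alpha,\beta)}(m_\alpha\op m_\beta).
\end{equation}
The lattice is self-dual: apply $\star$ to every entry and, in setting (A), also reverse the order of the indices $1,\dots,d$.

\begin{example}\label{ex:known}
For the two-element Boolean algebra, the clopen tuples are the inversion sets of the Weyl group. For the Sugihara chain $\{-1<0<1\}$ they are the sign vectors of the faces of the Coxeter arrangement. Indeed, sign vectors are clopen. Conversely, if a clopen $f$ is extended by $f_{-\alpha}:=-f_\alpha$, then $\{\alpha\mid f_\alpha\geq0\}$ is a parabolic set of roots, and so comes from a face \cite[VI, \S1.7]{Bou}. For $\mathbb Z\cup\{\pm\infty\}$, with $a\ot b=a+b$ and $a\op b=a+b+1$ on integers, the integer-valued clopen tuples are Shi's coordinates of alcoves.
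\end{example}

\begin{example}\label{ex:luk}
Take $Q=[0,1]$ with $a\ot b=\max(0,a+b-1)$ and $a^\star=1-a$. Theorem~\ref{thm:lattice} says that, in every type, the polytope
\[
\{\,x\in[0,1]^{\Phi^+}\mid x_\alpha+x_\beta-1\leq x_{\alpha+\beta}\leq x_\alpha+x_\beta\,\}
\]
is a lattice under the coordinatewise order.
\end{example}

\begin{remark}\label{rem:D4}
Commutativity cannot be dropped from setting (C). Let $\Phi=D_4$ and $Q=\QI$, and order in any way each pair of positive roots whose sum is a root. Two outer simple roots $\alpha_1,\alpha_2$ are placed on the same side of the central one $\alpha_0$, say on the left. If the clopen tuples formed a lattice, then, as in the proof above, one of them would take any prescribed values $a,b,e$ at $\alpha_1,\alpha_2,\alpha_0$. Choose increasing homeomorphisms, on which $\ot$ and $\op$ agree. The value at $\alpha_0+\alpha_1+\alpha_2$ must then equal one of the products $abe$, $bea$ and also one of $bae$, $aeb$, the choices depending only on the ordering. Each of the four possible equations fails in this non-abelian group.
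\end{remark}

\section{Semidistributivity}\label{sec:sd}

A lattice is \emph{meet-semidistributive} if $x\wedge y=x\wedge z$ implies $x\wedge(y\vee z)=x\wedge y$. It is \emph{semidistributive} if the dual law holds too. Since $Q$ and $\LL_\Phi(Q)$ are self-dual, only the first law needs to be considered.

\begin{theorem}\label{thm:sd}
Let $Q$ be mix, and let $\Phi$ have an irreducible component of rank at least $2$. Then $\LL_\Phi(Q)$ is semidistributive if and only if $Q$ is semidistributive and satisfies \eqref{eq:S}.
\end{theorem}

\begin{proof}
\emph{Sufficiency.} Let $f\sqcap g=f\sqcap h=m$. We show by induction on height that $f\sqcap(g\sqcup h)$ agrees with $m$ at each root $\gamma$. Put
\[
x:=f_\gamma\wedge\bigwedge_{(\alpha,\beta)}(m_\alpha\op m_\beta),
\qquad
J:=\{\,y\in Q\mid x\wedge(y\vee m_\gamma)=m_\gamma\,\},
\]
the meet being over the splittings of $\gamma$. By \eqref{eq:ops}, $m_\gamma=x\wedge g_\gamma=x\wedge h_\gamma$, so $g_\gamma,h_\gamma\in J$. The set $J$ is a down-set, and it is closed under binary joins because $Q$ is semidistributive. By \eqref{eq:ops} and the induction hypothesis, the value of $f\sqcap(g\sqcup h)$ at $\gamma$ is $x\wedge(g\sqcup h)_\gamma$. It therefore suffices to show that $(g\sqcup h)_\gamma\in J$.

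Unfolding \eqref{eq:ops} expresses $(g\sqcup h)_\gamma$ as a finite join of products
\[
u^1_{\gamma_1}\ot\dots\ot u^r_{\gamma_r},\qquad u^s\in\{g,h\},\quad\gamma_1+\dots+\gamma_r=\gamma,
\]
where in setting (A) the $\gamma_s$ are consecutive intervals, from left to right. We show by induction on $r$ that all such products lie in $J$. The case $r=1$ is done. For $r\geq2$ we may assume that $(\gamma_1,\gamma-\gamma_1)$ and $(\gamma_1,\gamma_2)$ are splittings. This is automatic in setting (A), and follows from Lemma~\ref{lem:roots}(b) in setting (C). Let $R$ be the product of the last $r-1$ factors, and put
\[
a:=m_{\gamma_1},\qquad a':=u^1_{\gamma_1},\qquad b:=m_{\gamma-\gamma_1},\qquad b':=b\vee R .
\]
Then $a\leq a'$, $b\leq b'$ and $m_\gamma\leq x\leq a\op b$. Since $u^1$ and $u^2$ are closed and lie above $m$,
\[
a\ot b\leq a'\ot b\leq u^1_\gamma,\qquad
a\ot R\leq u^2_{\gamma_1+\gamma_2}\ot u^3_{\gamma_3}\ot\dots\ot u^r_{\gamma_r}.
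\]
Both upper bounds lie in $J$, so $e:=(a\ot b')\vee(a'\ot b)$ lies in $J$. By \eqref{eq:S},
\[
x\wedge\bigl((a'\ot b')\vee m_\gamma\bigr)\leq x\wedge(e\vee m_\gamma)=m_\gamma .
\]
Thus $a'\ot b'\in J$, and hence $a'\ot R\in J$.

\emph{Necessity.} Choose simple roots forming a splitting $(\alpha,\beta)$. Write the elements of $\LL_3(Q)$ as triples $(f_{12},f_{23},f_{13})$. By \eqref{eq:ops}, $\rho(f):=(f_\alpha,f_\beta,f_{\alpha+\beta})$ defines a homomorphism $\rho:\LL_\Phi(Q)\to\LL_3(Q)$. Extending a clopen triple by $\top$ gives a closed tuple. Taking its interior defines a section $s$ of $\rho$, which is right adjoint to $\rho$ and so preserves meets. Given $f\sqcap g=f\sqcap h$ in $\LL_3(Q)$, apply $s$, then semidistributivity of $\LL_\Phi(Q)$, then $\rho$. This shows that $\LL_3(Q)$ is semidistributive. So is its sublattice $\{(a,\bot,\bot)\mid a\in Q\}\cong Q$.

Let now $a,a',b,b',m\in Q$ be as in \eqref{eq:S}, and let $e$ be its right-hand side. By the mix rule, the triples
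\[
f=(a,b,a\op b),\quad g=(a',b,e\wedge(a'\op b)),\quad h=(a,b',e\wedge(a\op b'))
\]
are clopen. We have $f\sqcap g=f\sqcap h=(a,b,e\wedge(a\op b))$. The third entry of $g\sqcup h$ is at least $(a'\ot b')\vee m$, so the third entry of $f\sqcap(g\sqcup h)$ is at least the left-hand side of \eqref{eq:S}. By semidistributivity it is at most $e$.
\end{proof}

Theorems~\ref{thm:lattice} and~\ref{thm:sd} together prove Theorem~A.

\begin{corollary}\label{cor:sd}
The lattice $\LI$ is semidistributive. So is $\LL_\Phi(Q)$ whenever $Q$ is a mix chain with no element strictly between its units $0$ and $1$.
\end{corollary}

\begin{proof}
The proof of sufficiency made no use of the rank hypothesis. These quantales are distributive, so it is enough to check \eqref{eq:S} for $m=\bot$. In $\QI$, fix $x$. If $a(x)=a'(x)$, then $(a'\ot b')(x)=(a\ot b')(x)$. If $a(x)<a'(x)$, then \eqref{eq:oplus} gives $(a\op b)(x)\leq b^\wedge(a(x))\leq(a'\ot b)(x)$.

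In a chain, the case $a=a'$ is trivial. If $a<a'$, then $a'\ot a^\star\not\leq0$, so $a'\ot a^\star\geq1$. Hence $a\op b\leq a'\ot a^\star\ot(a\op b)\leq a'\ot b$.
\end{proof}

This covers the three quantales of Example~\ref{ex:known}. In Example~\ref{ex:luk}, by contrast, \eqref{eq:S} fails for $a=b=\frac12$, $a'=b'=1$ and $m=0$.

\section{The quantale $\QI$ near a point}\label{sec:local}

From now on $c:=\frac12$. Define $\sigma,\kappa\in\QI$ as follows: $\sigma$ is $0$ on $[0,c]$ and $1$ on $(c,1]$, and $\kappa$ is $c$ on $(0,1]$. Let $a\in\QI$ and $x>0$. By \eqref{eq:oplus}, the functions $a\ot\sigma$ and $a\op\sigma$ take only the values $0$ and $1$, and
\begin{equation}\label{eq:four}
\begin{aligned}
(a\ot\sigma)(x)=1&\iff a(x)>c, &\quad(\kappa\ot a)(x)&=a(c),\\
(a\op\sigma)(x)=1&\iff a(x')\geq c\text{ for some }x'<x, &\quad(\kappa\op a)(x)&=a^\wedge(c).
\end{aligned}
\end{equation}
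In particular $\sigma\ot\sigma=\sigma\op\sigma=\sigma$, $\kappa\op\kappa=\kappa$, $\kappa\ot\sigma=\bot$ and $\kappa\op\sigma=\top$. Evaluating at a point with \eqref{eq:oplus} and \eqref{eq:four} also gives
\begin{gather}
(a\op\sigma)\wedge(\kappa\op b)\leq a\op b,\label{eq:glue1}\\
(a\ot\sigma)\wedge(\kappa\op b)\leq a\ot b,\qquad(a\op\sigma)\wedge(\kappa\ot b)\leq a\ot b.\label{eq:glue2}
\end{gather}

\begin{definition}
Consider the following six tests on $a\in\QI$:
\[
\begin{array}{lll}
T_1:\ a(c)>c, & T_2:\ a^\wedge(c)>c,\quad & T_3:\ a(x)>c\text{ for all }x>c,\\[2pt]
T_4:\ a(x)\geq c\text{ for some }x<c,\quad & T_5:\ a(c)\geq c, & T_6:\ a^\wedge(c)\geq c.
\end{array}
\]
Write $a\sim b$ if $a$ and $b$ pass the same tests.
\end{definition}

Note that $T_1\Rightarrow T_2\Rightarrow T_3\Rightarrow T_6$ and $T_1\Rightarrow T_4\Rightarrow T_5\Rightarrow T_6$.

\begin{lemma}\label{lem:tests}
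Each test is a lattice homomorphism from $\QI$ to the two-element lattice. The function in the left column below passes $T_n$ exactly when $a$ passes the test shown in its row under $T_n$:
\[
\begin{array}{c|cccccc}
 &T_1&T_2&T_3&T_4&T_5&T_6\\\hline
a\ot\sigma&T_1&T_3&T_3&T_1&T_1&T_3\\
a\op\sigma&T_4&T_6&T_6&T_4&T_4&T_6\\
\kappa\ot a&T_1&T_1&T_1&T_5&T_5&T_5\\
\kappa\op a&T_2&T_2&T_2&T_6&T_6&T_6
\end{array}
\]
Consequently $\sim$ is compatible with $\wedge$, $\vee$ and these four operations.
\end{lemma}

\begin{proof}
By monotonicity, each of the conditions $a(x)>c$ and $a(x)\geq c$ has a constant truth value immediately to the left of $c$, and also immediately to its right. Each test is one of these truth values, or the truth value at $c$. This gives the first statement.

A function $b\in\QI$ with values in $\{0,1\}$ passes each of $T_1,T_4,T_5$ exactly when $b(c)=1$, and each of $T_2,T_3,T_6$ exactly when $b=1$ on $(c,1]$. A function equal to a constant $y$ on $(0,1]$ passes each of $T_1,T_2,T_3$ exactly when $y>c$, and each of the others exactly when $y\geq c$. The table now follows from \eqref{eq:four}.
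\end{proof}

\section{A finite quotient of $\LI$}\label{sec:quotient}

The relation $\sim$ is not compatible with $\ot$, since the behaviour of $b\circ a$ near $c$ may depend on values of $b$ far from $c$. We therefore modify the entries of a tuple before testing them. For $f\in\LI$ and $i<k$ put
\[
\widehat f_{ik}:=f_{ik}\wedge\bigwedge_{i<j<k}\bigl((f_{ij}\op\sigma)\wedge(\kappa\op f_{jk})\bigr)\wedge\bigwedge_{i<j<l<k}(\kappa\op f_{jl}\op\sigma).
\]
By \eqref{eq:four}, for $x,z\in\I$ we have $\widehat f_{ik}(x)>z$ if and only if:
\begin{itemize}
\item[(H1)] $f_{ik}(x)>z$;
\item[(H2)] for each $i<j<k$ there is $x'<x$ with $f_{ij}(x')\geq c$;
\item[(H3)] $f_{jk}^\wedge(c)>z$ for each $i<j<k$;
\item[(H4)] $f_{jl}^\wedge(c)\geq c$ for all $i<j<l<k$.
\end{itemize}
Define also
\[
A^f_{ik}:=\bigwedge_{i<j<k}\bigl((\widehat f_{ij}\op\sigma)\wedge(\kappa\op\widehat f_{jk})\bigr),
\qquad
B^f_{ik}:=\bigvee_{i<j<k}\bigl((\widehat f_{ij}\ot\sigma)\vee(\kappa\ot\widehat f_{jk})\bigr).
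\]
Since $\op$ distributes over meets, and $\sigma$ and $\kappa$ are idempotent for $\op$, expanding $A^f_{ik}$ gives $\widehat f_{ik}=f_{ik}\wedge A^f_{ik}$. Finally, openness of $f$ and \eqref{eq:oplus} give, for $i<j<k$:
\begin{itemize}
\item[(O1)] if $f_{ij}(x)\leq c$, then $f_{ik}(x)\leq f_{jk}^\wedge(c)$;
\item[(O2)] if $f_{ij}(x')<c$ for all $x'<x$, then $f_{ik}(x)\leq f_{jk}(c)$.
\end{itemize}

The modified entries of meets and joins can be computed using only the operations of Lemma~\ref{lem:tests}.

\begin{proposition}\label{prop:hat}
Let $f,g\in\LI$, $m=f\sqcap g$ and $h=f\sqcup g$. For all $i<k$,
\begin{align}
\widehat m_{ik}&=\widehat f_{ik}\wedge\widehat g_{ik},\label{eq:M}\\
\widehat h_{ik}&=A^h_{ik}\wedge\bigl(\widehat f_{ik}\vee\widehat g_{ik}\vee B^h_{ik}\bigr).\label{eq:J}
\end{align}
\end{proposition}

\begin{proof}
We prove \eqref{eq:M} by induction on $k-i$. The induction hypothesis gives $A^m_{ik}=A^f_{ik}\wedge A^g_{ik}$. By \eqref{eq:glue1}, $A^m_{ik}\leq m_{ij}\op m_{jk}$ for all $i<j<k$. So \eqref{eq:ops} gives $\widehat m_{ik}=f_{ik}\wedge g_{ik}\wedge A^m_{ik}=\widehat f_{ik}\wedge\widehat g_{ik}$.

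We turn to \eqref{eq:J}. By distributivity, \eqref{eq:glue2} and closedness of $h$, we have $A^h_{ik}\wedge B^h_{ik}\leq h_{ik}$. Hence the right-hand side is below $A^h_{ik}\wedge h_{ik}=\widehat h_{ik}$. For the reverse inequality, suppose $\widehat h_{ik}(x)>z$, so that $x>0$ and $z<1$. We must show that one of $\widehat f_{ik}$, $\widehat g_{ik}$, $B^h_{ik}$ exceeds $z$ at $x$. Below, $j$ ranges over $i<j<k$.

\emph{Case 1: $h_{ij}(x)>c$ for some $j$.} Take the least such $j$. We claim that $\widehat h_{ij}(x)>c$. Condition (H1) holds, while (H2) and (H4) are inherited from $\widehat h_{ik}(x)>z$. For $i<l<j$ we have $h_{il}(x)\leq c$, so (O1) gives $h_{lj}^\wedge(c)\geq h_{ij}(x)>c$. This is (H3). Thus $B^h_{ik}(x)=1$.

\emph{Case 2: $h_{jk}(c)>z$ for some $j$.} Take the greatest such $j$. We claim that $\widehat h_{jk}(c)>z$. Condition (H1) holds, while (H3) and (H4) are inherited. For $j<l<k$ we have $h_{lk}(c)\leq z<h_{jk}(c)$, so by (O2) there is $x'<c$ with $h_{jl}(x')\geq c$. This is (H2). Thus $B^h_{ik}(x)\geq\widehat h_{jk}(c)>z$.

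\emph{Case 3: $h_{ij}(x)\leq c$ and $h_{jk}(c)\leq z$ for all $j$.} Then $(h_{ij}\ot h_{jk})(x)\leq z$ for all $j$. By \eqref{eq:ops} and symmetry we may assume $f_{ik}(x)>z$. We claim that $\widehat f_{ik}(x)>z$. Since $f\leq h$, we have $f_{ij}(x)\leq c$ and $f_{jk}(c)\leq z$ for all $j$. So (O1) gives (H3), and (O2) gives (H2). For (H4), let $i<j<l<k$, and use (H2) to choose $x'<x$ with $f_{il}(x')\geq c$. Since $f_{ij}(x')\leq c$, (O1) gives $f_{jl}^\wedge(c)\geq f_{il}(x')\geq c$.
\end{proof}

Let $P:=\{f\in\LI\mid\widehat f_{1d}(c)>c\}$. By \eqref{eq:M}, $P$ is a filter. By (H1)--(H4), $f$ lies in $P$ if and only if
\begin{equation}\label{eq:P}
T_1(f_{1d}),\qquad T_4(f_{1j})\text{ and }T_2(f_{jd})\ \ (1<j<d),\qquad T_6(f_{jl})\ \ (1<j<l<d).
\end{equation}
Write $f\mathrel\theta g$ if $\widehat f_{1d}$ and $\widehat g_{1d}$ agree on $T_1$, and $\widehat f_{ik}\sim\widehat g_{ik}$ for all $(i,k)\neq(1,d)$.

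\begin{lemma}\label{lem:theta}
The relation $\theta$ is a congruence of $\LI$ with finitely many classes, and $P$ is a union of classes.
\end{lemma}

\begin{proof}
Compatibility with $\sqcap$ follows from \eqref{eq:M} and Lemma~\ref{lem:tests}. Compatibility with $\sqcup$ follows from \eqref{eq:J} and the same lemma, by induction on $k-i$. Indeed, $A^h_{ik}$ and $B^h_{ik}$ involve only shorter pairs, none of which is $(1,d)$. The other statements are immediate.
\end{proof}

Write $f\mathrel\psi g$ if $\pi(f)\in P\Leftrightarrow\pi(g)\in P$ for every unary lattice polynomial $\pi$ with coefficients in $\LI$. This is the largest congruence for which $P$ is a union of classes. Hence $\theta\subseteq\psi$, and the lattice
\[
\Lambda_d:=\LI/\psi
\]
is finite.

\begin{lemma}\label{lem:si}
The lattice $\Lambda_d$ is subdirectly irreducible.
\end{lemma}

\begin{proof}
Let $q=(0,c,\dots,c,1)\in\I^d$. Put $u_{ik}(x):=q_k$ for $x>q_i$, and $u_{ik}(x):=0$ otherwise. Let $u'$ be obtained from $u$ by replacing $u_{1d}=\top$ with $\bot$. For $i<j<k$ we have $u_{ij}\ot u_{jk}\leq\kappa\ot\sigma=\bot$, and \eqref{eq:oplus} gives $u_{ik}\leq u_{ij}\op u_{jk}$. So $u$ and $u'$ are clopen. By \eqref{eq:P}, $u\in P$ and $u'\notin P$.

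For $f\in\LI$ let $h:=(f\sqcap u)\sqcup u'$. As $u'\leq h\leq u$, the tuple $h$ agrees with $u$ and $u'$ outside $(1,d)$. If $f\in P$, then $h\in P$, so $h\mathrel\theta u$. Suppose $f\notin P$. Since $B^h_{1d}\leq\kappa\ot\sigma=\bot$, equations \eqref{eq:M} and \eqref{eq:J} give $\widehat h_{1d}\leq\widehat f_{1d}$. Then $h\notin P$, so $h\mathrel\theta u'$.

A congruence strictly containing $\psi$ relates an element of $P$ to an element outside $P$. By the previous paragraph it relates $u$ to $u'$, which $\psi$ does not.
\end{proof}

To separate points we use three kinds of lattice endomorphisms of $\LI$.

\emph{Stretching.} Fix $i<k$ and put $r(j):=\min(\max(j,i),k)$. Send $f$ to the tuple whose entry at $(j,l)$ is $f_{r(j)r(l)}$, where $f_{jj}:=\mathrm{id}$. The new tuple is clopen because $\mathrm{id}$ is a unit for both products. Unfolding \eqref{eq:ops} writes $(f\sqcup g)_{jl}$ as a join of $\ot$-products indexed by the subdivisions of $[j,l]$. The map $r$ sends these onto the subdivisions of $[r(j),r(l)]$, and collapsed steps contribute only factors $\mathrm{id}$. So joins are preserved, and dually so are meets.

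\emph{Padding.} For a monotone $a$, let $(Na)(x):=\frac13(1+a(3x-1))$ on $[\frac13,\frac23]$, and $(Na)(x):=x$ elsewhere. The map $N$ is injective and preserves composition and binary meets and joins. It commutes with $(-)^\wedge$ and $(-)^\vee$; at the endpoints of $[\frac13,\frac23]$ this uses $a^\wedge(1)=1$ and $a^\vee(0)=0$. So $N$ maps $\QI$ to itself and preserves $\ot$ and $\op$. By \eqref{eq:ops}, applying $N$ to all entries is an endomorphism.

\emph{Recentring.} For $q\in[\frac13,\frac23]^d$, choose increasing homeomorphisms $\lambda_j$ of $\I$ with $\lambda_j(q_j)=c$. Replacing each $f_{jl}$ by $\lambda_l\circ f_{jl}\circ\lambda_j^{-1}$ is an automorphism.

A \emph{chart} is an endomorphism obtained by stretching, then padding, then recentring.

\begin{theorem}\label{thm:embed}
If $f\not\leq g$ in $\LI$, then some chart $\chi$ has $\chi(f)\in P$ and $\chi(g)\notin P$. Hence the maps $f\mapsto\chi(f)/\psi$ embed $\LI$ into a power of $\Lambda_d$.
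\end{theorem}

\begin{proof}
Stretch at a pair $(i,k)$ with $f_{ik}\not\leq g_{ik}$, then pad, and keep the names $f$ and $g$. Now $f_{1d}(x)>g_{1d}(x)$ for some $x\in(\frac13,\frac23]$. By join-continuity there is $x'\in(\frac13,x)$ with $f_{1d}(x')>g_{1d}(x)$. Recentre at
\[
q:=\bigl(x,\ f_{12}(x'),\ \dots,\ f_{1,d-1}(x'),\ g_{1d}(x)\bigr)\in[\tfrac13,\tfrac23]^d .
\]
Afterwards $g_{1d}(c)=c$, so $g\notin P$. Moreover $y:=\lambda_1(x')<c$ satisfies $f_{1d}(y)>c$, and $f_{1j}(y)=c$ for $1<j<d$. This gives $T_1(f_{1d})$ and $T_4(f_{1j})$. By (O1), $f_{jl}^\wedge(c)\geq f_{1l}(y)$ for $1<j<l\leq d$, which gives the other tests in \eqref{eq:P}. So $f\in P$.
\end{proof}

With Corollary~\ref{cor:sd} and Lemma~\ref{lem:si}, this proves Theorem~B(1).

\section{Delannoy paths}\label{sec:delannoy}

A \emph{Delannoy path} in $\I^d$ is here a polygonal path from $\vec0$ to $\vec1$ whose steps are nonzero vectors of $\{0,\frac12\}^d$. Lattices of Delannoy paths in higher dimensions were studied in \cite{AS}. Let $\D\subseteq\QI$ correspond to the $13$ Delannoy paths in $\I^2$. Explicitly, $a\in\QI$ lies in $\D$ if, on each of $(0,\frac12]$ and $(\frac12,1]$, it equals one of
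\[
0,\qquad t,\qquad\tfrac12,\qquad\tfrac12+t,\qquad1,
\]
where $t$ is the distance to the left endpoint. These five functions form a chain, so $\D$ is a sublattice. A member of $\D$ maps $\{0,\frac12,1\}$ into itself, and it sends each half either to one of these points or by translation onto a half. So $\D$ is closed under composition. It is also closed under $\star$, and contains $\mathrm{id}$, $\bot$ and $\top$. Therefore $\D$ is a mix $\star$-autonomous quantale and, by \eqref{eq:ops}, $\LL_d(\D)$ is a finite sublattice of $\LI$.

\begin{lemma}\label{lem:delannoy}
Every $\theta$-class meets $\LL_d(\D)$.
\end{lemma}

\begin{proof}
Let $f$ be given by a path $p$ as in \eqref{eq:path}, and write $p_i^{-1}(c)=[l_i,r_i]\subseteq(0,1)$. The first time at which $p_i$ equals $x$ is $l_i$ for $x=c$. It tends to $l_i$ strictly from below as $x\uparrow c$, and to $r_i$ strictly from above as $x\downarrow c$. Since $p_k$ is continuous, the tests $T_1,\dots,T_6$ on $f_{ik}$ are equivalent, in this order, to
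\[
l_i>r_k,\qquad r_i>r_k,\qquad r_i\geq r_k,\qquad l_i>l_k,\qquad l_i\geq l_k,\qquad r_i\geq l_k .
\]
Take $\varepsilon>0$ smaller than half of every nonzero distance between the numbers $0,1,l_1,r_1,\dots,l_d,r_d$. Let $p'_i$ rise linearly from $0$ to $c$ on $[l_i-\varepsilon,l_i]$, rise linearly from $c$ to $1$ on $[r_i,r_i+\varepsilon]$, and stay constant on the remaining intervals. Any two of the intervals of rising are equal or have disjoint interiors. So $p'$ traces a Delannoy path, and its tuple $g$ lies in $\LL_d(\D)$. The numbers $l_i,r_i$ are the same for $p$ and $p'$, so $f_{ik}\sim g_{ik}$ for all $i<k$. By Lemma~\ref{lem:tests}, also $\widehat f_{ik}\sim\widehat g_{ik}$.
\end{proof}

\begin{theorem}\label{thm:variety}
The lattices $\LI$, $\LL_d(\D)$ and $\Lambda_d$ satisfy the same identities.
\end{theorem}

\begin{proof}
The second is a sublattice of the first. The third is a quotient of the second by Lemma~\ref{lem:delannoy}. The first embeds into a power of the third by Theorem~\ref{thm:embed}.
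\end{proof}

This proves Theorem~B(2).

\begin{corollary}
One can decide, given $d$ and a lattice identity, whether the identity holds in $\LI$. For each $d$ the identities of $\LI$ have a finite basis, and every finitely generated sublattice of $\LI$ is finite.
\end{corollary}

\begin{proof}
The finite lattice $\LL_d(\D)$ is computable from $d$. A finite lattice is finitely based \cite{McK} and generates a locally finite variety.
\end{proof}

\section{Discrete versus continuous paths}\label{sec:discrete}

For a vector $v$ of $d$ positive integers, the multinomial lattice $\LL(v)$ consists of the words with $v_i$ occurrences of the $i$-th letter. Drawing a word as a staircase path, with steps of length $1/v_i$ in direction $i$, embeds $\LL(v)$ as a sublattice of $\LI$; see \cite[\S8]{GS1} and \cite{GS2}. We identify $\LL(v)$ with its image. Every entry of a tuple in $\LL(v)$ takes finitely many values.

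On functions with finitely many values, the tests $T_2$ and $T_3$ agree, whereas $\mathrm{id}$ passes $T_3$ and fails $T_2$. From dimension $4$ on, the lattice operations detect this difference.

\begin{lemma}\label{lem:detect}
Let $d\geq4$. The truth values of $T_2(f_{23})$ and $T_3(f_{23})$ depend only on the $\psi$-class of $f$.
\end{lemma}

\begin{proof}
Put $a:=f_{23}$. In the notation of Section~\ref{sec:lattices}, $[a]_{23}=f\sqcap[\top]_{23}$ and $[a]^{23}=f\sqcup[\bot]^{23}$. Let $s:=[\sigma]_{34}\sqcup\dots\sqcup[\sigma]_{d-1,d}$ and $w:=[\kappa]_{12}\sqcup[\top]_{23}$, so that $w_{13}=\top$. Then
\[
\pi_1(f):=[\top]_{12}\sqcup[a]_{23}\sqcup s,\qquad\pi_2(f):=(w\sqcap[a]^{23})\sqcup s
\]
are polynomials in $f$. Let $h$ be either of these tuples. By \eqref{eq:ops},
\[
h_{23}=a,\qquad h_{2l}=a\ot\sigma\ \text{ and }\ h_{1l}=h_{13}\ot\sigma\ \ (l\geq4),\qquad h_{jl}=\sigma\ \ (j\geq3).
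\]
The pair $(h_{12},h_{13})$ is $(\top,\top\ot a)$ for $\pi_1$, and $(\kappa,\kappa\op a)$ for $\pi_2$. So $h_{13}$ is constant on $(0,1]$, with value $y=a(1)$ or $y=a^\wedge(c)$ respectively.

By Lemma~\ref{lem:tests}, $T_1(h_{1d})$ says that $y>c$, and $T_2(h_{2d})$ says that $T_3(a)$ holds. These two conditions imply all the others in \eqref{eq:P}. Therefore $\pi_1(f)\in P$ if and only if $T_3(a)$ holds, and $\pi_2(f)\in P$ if and only if $T_2(a)$ holds.
\end{proof}

\begin{theorem}\label{thm:threshold}
The lattice $\LI$ belongs to the variety generated by the multinomial lattices of dimension $d$ if and only if $d\leq3$.
\end{theorem}

\begin{proof}
For $d=2$, the lattice $\LI$ is distributive and $\LL(1,1)$ is the two-element lattice.

Let $d=3$. Say that $f\mathrel{\theta'}g$ if the two tuples agree on $T_1,T_4$ at $(1,2)$, on $T_1,T_2$ at $(2,3)$, and on membership in $P$. By Proposition~\ref{prop:hat} and the column $T_1$ of Lemma~\ref{lem:tests}, $\theta'$ is a congruence. So $\theta'\subseteq\psi$. Given $f$, choose $a\in\{\bot,\kappa,\top\}$ agreeing with $f_{12}$ on $T_1,T_4$, and $b\in\{\bot,\sigma,\top\}$ agreeing with $f_{23}$ on $T_1,T_2$.

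If $f\in P$, then $a\geq\kappa$ and $b\geq\sigma$, so $g:=(a,b,a\op b)$ lies in $P$. If $f\notin P$, put $g:=(a,b,a\ot b)$. Were this tuple in $P$, we would have $a\geq\kappa$, $b\geq\sigma$ and $(a,b)\neq(\kappa,\sigma)$. Then $T_4(f_{12})$ and $T_2(f_{23})$ would hold, and one of $f_{12},f_{23}$ would pass $T_1$. This would give $f_{13}(c)\geq f_{23}(f_{12}(c))>c$, hence $f\in P$, a contradiction.

In both cases $f\mathrel{\theta'}g$. The three planar projections of the path of $g$ are staircases on the grid of mesh $\frac12$, so $g\in\LL(2,2,2)$. Thus $\Lambda_3$ is a quotient of $\LL(2,2,2)$, and Theorem~\ref{thm:variety} applies.

Let $d\geq4$. Fix $v$ and a chart $\chi$, with recentring point $q$. We claim that the image of $\chi(\LL(v))$ in $\Lambda_d$ is a proper sublattice. Suppose first that the stretching puts $\mathrm{id}$ at $(2,3)$, or that $q_2=\frac23$. Then the restriction of $\chi(f)_{23}$ to $(c,1]$ does not depend on $f$, and neither does the outcome of $T_3$. By Lemma~\ref{lem:detect}, the image misses the class of $[\bot]_{23}$ or that of $[\top]_{23}$. In the remaining case, for each $f\in\LL(v)$ the function $\chi(f)_{23}$ is constant immediately to the right of $c$, so $T_2$ and $T_3$ agree on it. By Lemma~\ref{lem:detect}, the image misses the class of $[\mathrm{id}]_{23}$. This proves the claim.

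By Theorem~\ref{thm:embed}, every $\LL(v)$ therefore lies in the variety $\mathcal V$ generated by the proper sublattices of $\Lambda_d$. J\'onsson's lemma \cite{Jo} states that, in a variety generated by finitely many finite lattices, every subdirectly irreducible member is a quotient of a sublattice of a generator. So the subdirectly irreducible members of $\mathcal V$ have fewer elements than $\Lambda_d$. By Lemma~\ref{lem:si}, $\Lambda_d\notin\mathcal V$, and hence $\LI\notin\mathcal V$.
\end{proof}

This proves Theorem~B(3).

\section{Conclusions}

The mix rule is exactly what makes clopen tuples into a lattice, and semidistributivity of that lattice is likewise a property of the quantale alone. Neither criterion depends on the root system, provided it has a component of rank at least $2$. The identities of the continuous weak order are those of a finite lattice, but from dimension $4$ on they differ from those of the staircase paths of the same dimension.

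Some questions are left open. Our definition uses sums of roots, so it does not cover the non-crystallographic Coxeter groups, and we have no quantale-valued version of the affine theorem of \cite{BS}. Theorem~\ref{thm:threshold} proves that a separating identity exists for each $d\geq4$, but does not exhibit a short one. We also do not know whether $\LI$ satisfies every identity that holds in the finite permutohedra of all dimensions.

\end{document}
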